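\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fs}{\mathfrak s}
\nc{\fl}{\mathfrak l}\nc{\fn}{\mathfrak n}\nc{\fp}{\mathfrak p}
\nc{\fa}{\mathfrak a}\nc{\fm}{\mathfrak m}\nc{\fz}{\mathfrak z}
\nc{\fsl}{\mathfrak{sl}}\nc{\fso}{\mathfrak{so}}\nc{\fsp}{\mathfrak{sp}}
\nc{\spo}{\mathfrak{spo}}\nc{\psl}{\mathfrak{psl}}
\nc{\CC}{\mathbb C}\nc{\RR}{\mathbb R}\nc{\ZZ}{\mathbb Z}
\nc{\cV}{\mathcal V}\nc{\cD}{\mathcal D}
\nc{\ol}{\overline}\nc{\gev}{\fg_{\bar 0}}\nc{\godd}{\fg_{\bar 1}}
\nc{\ii}{\mathrm i}\nc{\vac}{|0\rangle}
\nc{\ad}{\operatorname{ad}}\nc{\tr}{\operatorname{tr}}\nc{\pr}{\operatorname{pr}}
\newenvironment{thm}[1]{\label{#1}{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}[1]{\label{#1}{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}[1]{\label{#1}{\bf Lemma.\ }\em}{\par}
\newenvironment{cor}[1]{\label{#1}{\bf Corollary.\ }\em}{\par}

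\begin{document}
\title{On unitarity of simple $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all non-principal $\fsl_2$-subalgebras of basic Lie superalgebras for which the simple $W$-algebra is unitary at infinitely many real levels. As an application, we prove the conjecture of Kac, M\"oseneder Frajria and Papi that, for a simple Lie algebra, only the principal $W$-algebra has infinitely many unitary levels.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the unitarity of the $W$-algebras attached to an arbitrary $\fsl_2$-subalgebra of a basic Lie superalgebra $\fg$. Thus $\fg$ is a simple Lie algebra or one of the simple Lie superalgebras $\fsl(m|n)$, $\psl(n|n)$, $\spo(2n|m)$, $G(3)$, $F(4)$, $D(2|1,a)$, where we take $a$ real. We fix a non-degenerate invariant bilinear form $(.|.)$ which is real on the roots, and denote by $2h^\vee$ the eigenvalue of the Casimir element on $\fg$. Let $\fs\subset\gev$ be spanned by non-zero elements $e,x,f$ with $[x,e]=e$, $[x,f]=-f$, $[e,f]=x$. We call $\fs$ {\em principal} if $f$ is a regular element of $\gev$.

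Quantum Hamiltonian reduction produces a vertex algebra $W^k=W^k(\fg,\fs)$ for each $k\in\CC$ \cite{KRW}, \cite{KW}. For $k\ne-h^\vee$ it is conformal and has a unique simple quotient $W_k=W_k(\fg,\fs)$. We call $k\neq -h^\vee$ a {\em unitary level} if $W_k$ is unitary with respect to some conjugate linear involution. The involution is not assumed to come from $\fg$.

For minimal $\fs$ the unitary levels were found by Kac, M\"oseneder Frajria and Papi \cite{KMP1}. The simplicity of the corresponding universal algebras was studied by Gorelik and Kac \cite{GK}, who say that a minimal $\fs$ is {\em of unitary type} if the roots of $\fs$ are the only even roots whose square length has the sign of $(x|x)$.

For general $\fs$ the best available results are those of \cite{KMP2}. It is shown there that the principal $W$-algebras of simple Lie algebras, of $\spo(2n|1)$ and of $\spo(2n|2)$ are unitary for all large central charges. It is also shown that there are only finitely many unitary levels if $\fg$ is a Lie algebra and $\fs$ has a non-zero centralizer, and for some pairs in the super case. The authors conjecture that, for a simple Lie algebra, there are infinitely many unitary levels only if $\fs$ is principal. Their finiteness results require fields of conformal weight $1$, which are absent in the remaining cases.

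We prove this conjecture and solve the corresponding problem for non-principal $\fs$ in Lie superalgebras. The answer involves the following pairs $(\fg,\fs)$:
\begin{itemize}
\item[(a)] $\fg$ is a Lie algebra and $\fs$ is principal;
\item[(b)] $\fg=\spo(2n|m)$ with $n,m\geq1$, and $\fs$ is a principal $\fsl_2$-subalgebra of $\fsp_{2n}$;
\item[(c)] $\fg=\psl(2|2)$, $G(3)$, $F(4)$, or $D(2|1,a)$ with rational $a$, and $\fs$ is minimal of unitary type.
\end{itemize}

\subsection{}
\begin{thm}{main}
Let $\fs$ be non-principal. There are infinitely many real unitary levels if and only if $(\fg,\fs)$ is a pair {\rm(b)} with $m\geq3$ or a pair {\rm(c)}.
\end{thm}

\subsection{}
\begin{cor}{conj}
Let $\fg$ be a simple Lie algebra. Then $W_k(\fg,\fs)$ is unitary for infinitely many $k\in\CC$ if and only if $\fs$ is principal.
\end{cor}

An infinite set of real numbers either has an accumulation point or is unbounded. Hence Theorem~\ref{main} is a consequence of the next two theorems.

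\subsection{}
\begin{thm}{discrete}
Let $\fs$ be non-principal.
\begin{enumerate}
\item[(i)] If $k\in\CC$ is a unitary level, then $W^k$ is not simple.
\item[(ii)] The real unitary levels have no accumulation point in $\RR$.
\end{enumerate}
\end{thm}

\subsection{}
\begin{thm}{large}
The set of real unitary levels is unbounded if and only if $(\fg,\fs)$ is one of the pairs {\rm(a), (b), (c)}.
\end{thm}

The $W$-algebra of a pair (b) is generated by the currents of $\fso_m$, even fields of weights $2,4,\ldots,2n$, and $m$ odd fields of weight $n+\frac12$. For $n\geq2$, $m\geq3$ it is neither minimal nor principal. We determine all of its unitary levels.

\subsection{}
\begin{thm}{hook}
Let $(\fg,\fs)$ be a pair {\rm(b)} with $m\geq3$, and let the long roots of $\fsp_{2n}$ have square length $2$. Then $k$ is a unitary level if and only if
$$k+n-1\in-\tfrac12\ZZ_{\geq1}\ \text{ for }m\geq4,\qquad k+n-1\in-\tfrac14\ZZ_{\geq3}\ \text{ for }m=3.$$
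\end{thm}

\subsection{}
Theorems~\ref{large} and~\ref{hook} are proved in Section~\ref{seclarge}. We recover $\fg$ from $W^k$ in the limit $k\to\infty$, following an idea of Bowcock and Watts \cite{BW} and using the free field limit of Creutzig and Linshaw \cite{CL}. For $\fsl_N$, vectors of negative norm in this limit were found in \cite{CHL}. The sign condition which we obtain is closely related to the magical triples of \cite{BCGGO}. Theorem~\ref{hook} combines \cite{KMP1}, the unitarity criterion of \cite{KMP2}, and a super version of Genra's parabolic induction \cite{Ge}.

The main new argument is the proof of Theorem~\ref{discrete} in Section~\ref{sectrace}. Using a form of Zhu's recursion \cite{Zh}, we show that the suitably normalized traces $\tr_{W^k}(a_0q^{L_0})$ have limits as $q\to1$. These limits define a trace on the finite $W$-algebra of $(\gev,f)$, whose central character is that of the Verma module $M(-\rho)$, whatever the value of $k$. Unitarity forces this trace to factor through a commutative quotient, by an estimate in the spirit of the Mermin--Wagner theorem \cite{MW}. Such a quotient exists only for principal $\fs$. The non-real levels in Corollary~\ref{conj} are treated in the Appendix.

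\subsection{}
The following questions are not settled here:
\begin{enumerate}
\item[(i)] the explicit form of the finite sets of unitary levels;
\item[(ii)] whether there are infinitely many unitary levels when $\fs$ is principal and $(\fg,\fs)$ is not in (a) or (b) (the real ones form a bounded set);
\item[(iii)] finiteness of the set of non-real unitary levels when $\godd\neq0$.
\end{enumerate}

\section{Preliminaries}
\subsection{Notation}
Let $\fg=\bigoplus_j\fg_j$ be the eigenspace decomposition for $\ad x$, and let $\fg^f=\bigoplus_{j\geq0}\fg^f_{-j}$ be the centralizer of $f$. We fix a Cartan subalgebra $\fh\ni x$ of $\gev$ and set $t:=k+h^\vee$.

Let $\Gamma$ be the group of automorphisms of $\fg$ which preserve $(.|.)$ and fix $e,x,f$. We may assume that $e,x,f$ lie in the split real form of $\fg$, and we denote the corresponding conjugation by $\phi_0$. The group $\Gamma$ acts on $W^k$, and so does $\phi_0$ if $k$ is real.

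For an element $a$ of conformal weight $\Delta_a$ in a graded vertex algebra we write $a_n=a_{(n+\Delta_a-1)}$. One has
\begin{gather}
[a_n,b_m]=\sum_{j\geq0}\binom{n+\Delta_a-1}{j}(a_{(j)}b)_{n+m},\label{comm}\\
(a_{(-1)}b)_0=\sum_{n\leq-\Delta_a}a_nb_{-n}+(-1)^{p(a)p(b)}\sum_{n>-\Delta_a}b_{-n}a_n.\label{nop}
\end{gather}
The grading operator is denoted by $L_0$, also at the critical level.

\subsection{Unitarity}
A simple conformal vertex algebra $V$ is {\em unitary} if it has a positive definite $\phi$-invariant Hermitian form, for some conjugate linear involution $\phi$ fixing the conformal vector. We use the following facts, see \cite[Sections 2, 3, 4.1]{KMP2}.
\begin{itemize}
\item[(U1)] In a unitary $V$ the parity of $a$ is $2\Delta_a$ modulo $2$.
\item[(U2)] For even $a$ the adjoint of $a_n$ is $a^\dagger_{-n}$, where $a^\dagger:=(-1)^{\Delta_a}e^{L_1}\phi(a)$. If $a$ is quasiprimary, then $a^\dagger_{(2\Delta_a-1)}a=(a,a)\vac$.
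\item[(U3)] Let $V$ be conformal, not necessarily simple, with $L_1V_1=0$. If a non-zero positive energy $V$-module has a positive definite $\phi$-invariant Hermitian form, then the simple quotient of $V$ is unitary.
\end{itemize}
For any conformal vertex algebra, the invariance of a Hermitian form on a module can be checked on strong generators.

If the generators of $W^k$ have non-zero images in a unitary $W_k$, then (U1) gives
\begin{equation}\label{parity}
\gev=\bigoplus_{j\in\ZZ}\fg_j,\qquad \godd=\bigoplus_{j\in\frac12+\ZZ}\fg_j.
\end{equation}

\subsection{The complex}\label{complex}
We recall the construction of \cite[Sections 1, 2, 4]{KW}. Let $\{u_\alpha\}$ be a basis of $\fg_{>0}$ consisting of root vectors, with $u_\alpha\in\fg_{j_\alpha}$. The vertex algebra $C=V^k(\fg)\otimes F^{\rm ch}\otimes F^{\rm ne}$ is generated by
\begin{itemize}
\item the currents $u\in\fg_j$, of weight $1-j$;
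\item the ghosts $\varphi_\alpha$, $\varphi^\alpha$, of weights $1-j_\alpha$, $j_\alpha$ and parity opposite to that of $u_\alpha$;
\item the fields $\Phi_\alpha$ for $j_\alpha=\frac12$, of weight $\frac12$.
\end{itemize}
The differential is $d_{(0)}$, where, with signs depending on the parities,
$$d=\sum\pm u_\alpha\varphi^\alpha-\tfrac12\sum\pm c^\gamma_{\alpha\alpha'}\varphi_\gamma\varphi^\alpha\varphi^{\alpha'}+\sum(f|u_\alpha)\varphi^\alpha+\sum\varphi^\alpha\Phi_\alpha .$$
Set $J^{(u)}:=u+\sum\pm c_{\alpha\gamma}(u){:}\varphi_\alpha\varphi^\gamma{:}$, where the $c_{\alpha\gamma}(u)$ are matrix entries of $\ad u$.

The $J^{(u)}$ with $u\in\fg_{\leq0}$, the $\varphi^\alpha$ and the $\Phi_\alpha$ freely generate a subcomplex $C_-=\bigoplus_{i\geq0}C_-^i$, where $i$ counts the factors $\varphi^\alpha$. Its weight spaces are finite-dimensional. For every $k$ its cohomology is concentrated in degree $0$ and equals $W^k$. Thus $W^k\subset C_-^0$, and each weight space $W^k_N$ depends continuously on $k$. The algebra $W^k$ is freely generated by elements $J^{\{u\}}$, $u\in\fg^f_{-j}$, of weight $j+1$, equal to $J^{(u)}$ modulo products and derivatives.

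\section{Proof of Theorems~\ref{large} and~\ref{hook}}\label{seclarge}
\subsection{The classical limit}\label{classical}
For $u\in\fg^f_{-i}$ let $u^{(0)}=u,u^{(1)},\ldots,u^{(2i)}$ be the weight vectors of the $\fs$-module generated by $u$, normalized by $[f,u^{(s)}]=u^{(s-1)}$. For $v\in\fg^f_{-j}$ and $0\leq r\leq2\min(i,j)$ set
$$u\circ_rv:=\sum_{s=0}^r(-1)^s[u^{(s)},v^{(r-s)}]\in\fg^f_{r-i-j}.$$
The tensors $\sum(-1)^su^{(s)}\otimes v^{(r-s)}$ are the lowest weight vectors of the tensor product. So the products $\circ_r$ are the Clebsch--Gordan components of the bracket of $\fg$. Likewise, the non-degenerate forms $(u^{(2i)}|v)$ on the spaces $\fg^f_{-i}$ are the components of $(.|.)$.

Multiply each free generator of $C_-$ of weight $\Delta$ by $k^{-\Delta}$. Then $C_-$ becomes a complex over $\CC[k^{-1}]$ whose $\lambda$-brackets are divisible by $k^{-1}$. The computation of the cohomology in \cite{KW} is valid over this ring, since the first differential of the spectral sequence used there does not involve $k$. We obtain free generators $w_u$, equal to $k^{-i-1}J^{\{u\}}$ modulo products and derivatives, with
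$$[{w_u}_\lambda w_v]=k^{-1}\{{w_u}_\lambda w_v\}+O(k^{-2}).$$
Here $\{._\lambda.\}$ is the bracket of the classical $W$-algebra. We choose the $w_u$ so that at $k^{-1}=0$ they become the coordinates $(u|Q)$ on the space of operators $\partial+f+Q$ with $Q\in\fg^e$. The formulas of \cite{DKV} (see \cite{Su} for the super case) give:
\begin{itemize}
\item[(C1)] the constant term of $\{{w_u}_\lambda w_v\}$ is $\pm\delta_{ij}(u^{(2i)}|v)\lambda^{2i+1}$, with the plus sign if $u$ is even and $i\in\ZZ$;
\item[(C2)] for $r\leq2\min(i,j)$ the coefficient of $\lambda^r$ is $\pm w_{u\circ_rv}$ modulo products and derivatives.
\end{itemize}
The signs depend only on $i,j,r$ and the parities.

We recall the computation. For a test function $\xi$, the flow of $\int\xi w_u$ is $\delta Q=[\partial+f+Q,X]$, where $X\in\xi u+[e,\fg]$ is determined by the condition $\delta Q\in\fg^e$. At $Q=0$ we get $X=X_0:=\sum_s(-\partial)^s\xi\,u^{(s)}$ and $\delta Q=(-1)^{2i}\partial^{2i+1}\xi\,u^{(2i)}$, which is (C1). Let $Y_0$ be attached in the same way to $\int\eta w_v$. Since $\fg^e\perp[e,\fg]$, the bracket of the two functionals is $\int(Y_0|[\partial+f+Q,X])$, and its part linear in $Q$ is $\int(Q|[X_0,Y_0])$. Integration by parts gives (C2).

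\subsection{Canonical generators}\label{canon}
Define a bilinear form $B$ on $W^k_N$ by
$$a_{(2N-1)}b=B(a,b)\vac.$$
Its kernel contains the weight $N$ part of the maximal ideal. Let $I\subset W^k$ be the span of all $\partial a$ and $a_{(-1)}b$ with $a,b$ of positive weight.

Set $\hbar:=k^{-1/2}$ and $b_u:=k^{1/2}w_u$. The PBW monomials in the $\partial^rb_u$, other than $\vac$ and the $b_u$ themselves, form a basis of $I$. Let $\pr:W^k_{>0}\to\fg^f$ be the linear map with kernel $I$ and $\pr b_u=u$. It is $\Gamma$-equivariant.

In this PBW basis all products are polynomial in $\hbar$. At $\hbar=0$ we get a vertex algebra $W^\infty$ in which $[{b_u}_\lambda b_v]$ is the constant in (C1). It carries an action of $L_0,L_{\pm1}$ for which the $b_u$ are quasiprimary, and its invariant bilinear form is non-degenerate by Wick's theorem. The spaces of $r$-th derivatives of quasiprimary elements, $r=0,1,\ldots$, are mutually orthogonal both for this form and for $B$. On each of them, in a fixed weight, the two forms differ by a non-zero factor. Hence $B$ is non-degenerate on $W^\infty_N$. Moreover, in $W^\infty$ the $b_u$ span the $B$-orthogonal complement to $I$. In particular,
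\begin{equation}\label{generic}
\text{for each $N$ one has $W^k_N=(W_k)_N$ for all but finitely many $k$.}
\end{equation}

For all but finitely many $k$ there is therefore a unique $p_u\in b_u+I$, of the same weight as $b_u$, which is $B$-orthogonal to $I$. It has the form $p_u=b_u+\hbar r_u$, where $r_u\in I$ is rational in $\hbar$ and regular at $\hbar=0$. The $p_u$ generate $W^k$. Set
$$B_k(u,v):=B(p_u,p_v),\qquad \mu_{k,r}(u,v):=\hbar^{-1}\pr\bigl((p_u)_{(r)}p_v\bigr),$$
where $i=j$ in the first formula and $0\leq r\leq2\min(i,j)$ in the second.

For such $r$ the operators $(b_u)_{(r)}$ and $(b_v)_{(r)}$ vanish on $W^\infty$. By skew-symmetry, $(r_u)_{(r)}b_v$ is then a derivative in $W^\infty$. So $r_u$ and $r_v$ do not contribute to the limit of $\mu_{k,r}$, and (C1), (C2) give, as $k\to\infty$,
\begin{equation}\label{limit}
B_k(u,v)\to\pm(2i+1)!\,(u^{(2i)}|v),\qquad \mu_{k,r}(u,v)\to\pm r!\,u\circ_rv.
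\end{equation}

\subsubsection{}
\begin{prop}{aut}
For all but finitely many $k$, every automorphism of the conformal vertex algebra $W_k$ is induced by a unique element of $\Gamma$.
\end{prop}
\begin{proof}
We use two theorems of Luna on a reductive group $G$ acting on an affine variety.
\begin{itemize}
\item If a reductive subgroup $K$ fixes a point $z$, then $Gz$ is closed if and only if the orbit of $z$ under the centralizer of $K$ is closed \cite{L2}.
\item If $Gz$ is closed, then the stabilizers of all points in a Zariski neighbourhood of $z$ are conjugate to subgroups of the stabilizer of $z$ \cite{L1}.
\end{itemize}

Let $G=GL(\gev)\times GL(\godd)$ act on the affine variety of pairs consisting of a non-degenerate even bilinear form and an even product on the space $\fg$. Let $z$ be the pair given by $(.|.)$ and the bracket, and let $K$ be its stabilizer.

The $K$-module $\godd$ is simple or zero. Indeed, if $\godd$ is a reducible $\gev$-module, then either its two summands are non-isomorphic and are interchanged by $K$, or $\fg=\psl(2|2)$ and $K$ contains the group $SL_2$ of outer automorphisms. The $K$-module $\gev$ is an orthogonal sum of pairwise non-isomorphic simple modules. So $K$ is reductive, and its centralizer is the torus which rescales all these summands. The form is non-degenerate on each summand, so the orbit of $z$ under this torus is closed. Hence $Gz$ is closed. Let $H\subset G$ be the centralizer of $\ad\fs$. Applying the first theorem to the subgroup with Lie algebra $\ad\fs$, we see that $Hz$ is closed. The stabilizer of $z$ in $H$ is $\Gamma$.

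The group $H$ is the group of even graded linear automorphisms of $\fg^f$. Divide $B_k$ and the $\mu_{k,r}$ by the constants in~(\ref{limit}). The results are the components of an $\fs$-invariant pair $z_k$, which is rational in $\hbar$ and tends to $z$. So, for all but finitely many $k$, the stabilizer of $z_k$ in $H$ is conjugate to a subgroup of $\Gamma$. It contains $\Gamma$, hence it equals $\Gamma$.

An automorphism of $W_k$ preserves $B$ and the image of $I$. By~(\ref{generic}) it acts on the span of the generators $p_u$ by an element of $H$ fixing $z_k$. This proves the assertion.
\end{proof}

\subsubsection{}
\begin{cor}{fixedphi}
Let $k_1,k_2,\ldots$ be distinct real unitary levels. Then~(\ref{parity}) holds. After passing to a subsequence, all $W_{k_i}$ are unitary with respect to the involutions induced by one conjugate linear involution $\phi\in\Gamma\phi_0$ of $\fg$.
\end{cor}
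\begin{proof}
The first claim follows from~(\ref{generic}). By Proposition~\ref{aut}, for large $i$ each conjugate linear involution of $W_{k_i}$ comes from an involution in $\Gamma\phi_0$. These form finitely many $\Gamma$-conjugacy classes, since $H^1(\RR,\Gamma)$ is finite \cite[III.4]{Se}.
\end{proof}

\subsection{Necessity in Theorem~\ref{large}}
Let $k_i$ be real unitary levels, all of the same sign $\varkappa$, with $|k_i|\to\infty$. Take $\phi$ as in Corollary~\ref{fixedphi}. For large $i$ the $p_u$ are quasiprimary in $W_{k_i}$, being orthogonal to all derivatives. For even $u$ one has $\phi(\hbar p_u)=\hbar p_{\phi(u)}$. Apply (U2) to $\hbar p_u$ and use~(\ref{limit}). Since the limiting form is non-degenerate, we obtain
\begin{equation}\label{sign}
(-1)^{j+1}\varkappa\,\bigl(\phi(u)^{(2j)}\,\big|\,u\bigr)>0\qquad\text{for }0\neq u\in\fg^f_{-j},\ \ j\in\ZZ.
\end{equation}

Call a simple ideal $\fa$ of $\gev$ {\em positive} (resp., {\em negative}) if the restriction of $\varkappa(.|.)$ to $\fa$ is a positive (resp., negative) multiple of the Killing form of $\fa$. Let $f_\fa$ be the projection of $f$ to $\fa$.

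\subsubsection{}
\begin{lem}{magic}
If $\fa$ is positive, then $f_\fa=0$. If $\fa$ is negative, then $f_\fa$ is regular in $\fa$. If, in addition, $\fa=\fsl_m$ with $m\geq3$, then the Cartan involution of the real form $\fa^\phi$ is an outer automorphism of $\fa$.
\end{lem}
\begin{proof}
Distinct simple ideals are orthogonal, so~(\ref{sign}) gives $\phi(\fa)=\fa$. Let $\omega$ be the inner automorphism of $\fa$ defined by the Weyl element of $\fs^\phi\cong\fsl_2(\RR)$. By~(\ref{parity}), $\omega^2=1$, and $\omega u$ is a positive multiple of $u^{(2j)}$ for $u\in\fa^f_{-j}$.

By Mostow's theorem, $\fa^\phi$ has a Cartan involution $\vartheta$ which agrees with $\omega$ on the projection of $\fs^\phi$. It commutes with $\omega$, so $\sigma:=\vartheta\omega$ is an involutive automorphism of $\fa$ fixing this projection. The Killing form pairs a non-zero $u\in\fa^\phi$ negatively with $\vartheta u$. Applying this to the eigenvectors of $\sigma$ and comparing with~(\ref{sign}), we find that $\sigma$ acts on $\fa^f_{-j}$ by $(-1)^j$ if $\fa$ is positive, and by $(-1)^{j+1}$ if $\fa$ is negative.

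Since $\sigma f_\fa=f_\fa$, in the first case $f_\fa=0$. In the second case $\sigma$ acts on $[\fa^f_{-i},\fa^f_{-j}]$ both by $(-1)^{i+j}$ and by $(-1)^{i+j+1}$. Thus $\fa^f$ is abelian, and an element with an abelian centralizer is regular \cite{Ku}. Finally, for $\fa=\fsl_m$ with $m\geq3$ we have $\fa^f_{-2}\neq0$, so $\sigma\neq1$. An inner automorphism which fixes a principal $\fsl_2$-subalgebra pointwise is trivial. Hence $\sigma$ and $\vartheta$ are outer.
\end{proof}

\subsubsection{}
If $\fg$ is a Lie algebra, Lemma~\ref{magic} gives (a).

For $\spo(2n|m)$ with $m\geq3$, $G(3)$ and $F(4)$, the form has opposite signs on the two factors of $\gev=\fsp_{2n}\times\fso_m$, $\fsl_2\times G_2$, $\fsl_2\times\fso_7$. So $\fs$ is a principal $\fsl_2$-subalgebra of one of the factors. For the second factor, $\ad x$ would have integer eigenvalues on $\godd$, contrary to~(\ref{parity}). We get (b) or (c). For $\spo(2n|m)$ with $m=1,2$ the lemma gives (b) directly.

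For $D(2|1,a)$ the number of negative ideals is $1$ or $2$, and it is odd by~(\ref{parity}). So $\fs$ is minimal of unitary type. The currents of the other two ideals have levels $M_1=-(1+a)k-1$ and $M_2=-(1+a^{-1})k-1$, in the notation of \cite{KMP1}. Unitarity makes them non-negative integers, so $a=(M_1+1)/(M_2+1)$ is rational.

Let $\fg=\fsl(m|n)$ or $\psl(n|n)$. By Lemma~\ref{magic} we may assume that $\fs$ is a principal $\fsl_2$-subalgebra of $\fa=\fsl_m$. The case $\psl(2|2)$ is in (c), and we exclude it. The centralizer $\fg^\natural$ of $\fs$ is then $\mathfrak{gl}_n$, or $\fsl_n$ with $n\geq3$. The two $\gev$-summands of $\godd$ are isotypic $\fg^\natural$-modules of dual, non-isomorphic types. The real form $(\fg^\natural)^\phi$ acts on the span of the $p_u$ by skew-Hermitian operators, so $\phi$ interchanges these summands. Thus the conjugate of the standard $\fa^\phi$-module is its dual, and $\fa^\phi=\mathfrak{su}(r,m-r)$. Its Cartan involution is inner, so $m=2$.

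If $n=1$, then $\fg=\spo(2|2)$. If $n\geq3$, the element $z=\operatorname{diag}(n,n|2,\ldots,2)$ has $\operatorname{str}z^2=2n(n-2)>0$, so $\varkappa(z|z)<0$. But $\phi(z)=-z$, which contradicts~(\ref{sign}). This proves the necessity in Theorem~\ref{large}.

\subsection{Proof of Theorem~\ref{hook}}
Consider the Levi subalgebra $\fm=\fz\oplus\fg'$ of $\fg=\spo(2n|m)$, where $\dim\fz=n-1$ and $\fg'=\spo(2|m)$ acts on the sum of the eigenspaces of $x$ in $\CC^{2n|m}$ with eigenvalues $0,\pm\frac12$. Write $x=x_\fz+x'$ accordingly. Then $x'$ defines the minimal grading of $\fg'$, and $\fg_0+\fg_{1/2}\subset\fm$. Since $h^\vee=n+1-\frac m2$, the level
$$k':=k+n-1$$
of $\fg'$ has the same shifted value $t$.

Grade $C_-$ by the eigenvalues of $x_\fz$. This grading is non-positive, so the projection onto its degree zero part is a homomorphism of vertex algebras. The differential is the sum of a term of degree zero and terms of negative degree. Let $\kappa_\fg$, $\kappa_\fm$ be the Killing forms. For $u,v\in\fm$ the supertrace of $\ad u\,\ad v$ on the sum of the positive eigenspaces of $\ad x_\fz$ is $\frac12(\kappa_\fg-\kappa_\fm)(u,v)$. By the formulas for $[{J^{(u)}}_\lambda J^{(v)}]$ and $d_{(0)}J^{(u)}$ in \cite[Section 2]{KW}, the degree zero part is therefore the complex $C_-$ of $\fm$ at the level $k(.|.)+\frac12(\kappa_\fg-\kappa_\fm)$. We obtain a homomorphism
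\begin{equation}\label{induction}
W^k(\fg,\fs)\longrightarrow V^t(\fz)\otimes W^{k'}_{\min}(\fg').
\end{equation}
It preserves the currents of $\fso_m$. By the free field formula for the conformal vector \cite[Corollary 3.1]{KW2}, applied to $\fg$ and to $\fg'$, it maps $L$ to $L^\fz+\partial\xi+L'$. Here $L^\fz$, $L'$ are the standard conformal vectors of the two factors, and $\xi\in\fz$ has real eigenvalues if $k$ is real.

By \cite{KMP1}, the normalized level of $\fso_m$ is $-2k'-1$ for $m\geq4$ and $-4k'-2$ for $m=3$. If $W_k$ is unitary, this number is a non-negative integer. For $m=3$ it vanishes only at the critical level. This proves the necessity.

Let $k$ be as in the theorem; then $t<0$. By \cite[Corollary 11.2]{KMP1}, the simple quotient $W'$ of $W^{k'}_{\min}(\fg')$ is unitary (it is one-dimensional for $k'=-\frac12$). The involution comes from a real form of $\fg'$ with even part $\fsp_2(\RR)\times\fso(m)$. It extends to an involution $\phi$ of $\fg$ which fixes $e,x,f$ and has $\gev^\phi=\fsp_{2n}(\RR)\times\fso(m)$. The map~(\ref{induction}) commutes with $\phi$.

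Equip $V^t(\fz)$ with the conformal vector $L^\fz+\partial\xi$. For $u\in\fz^\phi$ we have $L_1u=c(u)\vac$ with real $c(u)$, and $\phi$-invariance means that the adjoint of $u_r$ is $-u_{-r}-c(u)\delta_{r,0}$. The Fock module on which $u_0=-c(u)/2$ has such a form, and it is positive definite since $t(u|u)<0$ for $u\neq0$. The tensor product of this module with $W'$ is a unitary positive energy $W^k$-module. By (U3), $W_k$ is unitary.\qed

\subsection{Sufficiency in Theorem~\ref{large}}
For (a), and for (b) with $m=1,2$, all $k\ll0$ are unitary in the standard normalization, by \cite[Theorems 1.2, 1.3]{KMP2}. For (b) with $m\geq3$ use Theorem~\ref{hook}. For (c) the unitary levels contain an infinite arithmetic progression by \cite[Corollary 11.2]{KMP1}.\qed

\section{Proof of Theorem~\ref{discrete}}\label{sectrace}
We reduce the theorem to Proposition~\ref{key} below, whose proof occupies the rest of the section.

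\subsection{Plan of the proof}
We say that $W^k$ is {\em trace positive} if~(\ref{parity}) holds and the even part of $W^k$ has a map $a\mapsto a^\dagger$ with the following properties. For homogeneous $a$, the components of $a^\dagger$ have weight at most $\Delta_a$. For all homogeneous even $a,b,c$ and all $N$,
\begin{equation}\label{CS}
\bigl|\tr_{W^k_N}(a_1b_{-1}c_0)\bigr|^2\leq\tr_{W^k_N}(a_1a^\dagger_{-1})\cdot\tr_{W^k_N}(c^\dagger_0b^\dagger_1b_{-1}c_0),
\end{equation}
and both factors on the right are non-negative real numbers.

\subsubsection{}
\begin{prop}{key}
If $W^k$ is trace positive for some $k\in\CC$, possibly critical, then $\fs$ is principal.
\end{prop}

\subsubsection{Proof of Theorem~\ref{discrete}}
Suppose that $k$ is a unitary level and $W^k_N=(W_k)_N$. With $a^\dagger$ as in (U2), formula~(\ref{CS}) is the Cauchy--Schwarz inequality for the operators $a^\dagger_{-1}$ and $b_{-1}c_0$ from $(W_k)_N$ to $(W_k)_{N+1}$. So a simple unitary $W^k$ is trace positive, and (i) follows.

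For (ii), let distinct real unitary levels $k_i$ converge to $k\in\RR$, and take $\phi$ as in Corollary~\ref{fixedphi}. It acts on $C_-$ at every real level. The operator $L_1$ is polynomial in the level, since the Sugawara operator $L_1$ acts on $V^k(\fg)$ by the level-independent rule $[L_1,u_{(n)}]=-nu_{(n+1)}$. Hence the formula for $a^\dagger$ in (U2) makes sense at every real level, including the critical one, and is continuous in the level. Fix $N$. By~(\ref{generic}), the inequalities~(\ref{CS}) hold at $k_i$ for large $i$. By continuity they hold at $k$. Thus $W^k$ is trace positive, which contradicts Proposition~\ref{key}.\qed

\subsubsection{Notation}
From now on $k$ is fixed and~(\ref{parity}) holds. Set
$$\fl:=\fg_0,\qquad\fn:=\gev\cap\fg_{>0},\qquad\fp:=\gev\cap\fg_{\leq0}.$$
Choose a set $R^+_{\bar0}$ of positive roots of $\gev$ which are non-negative on $x$. Let $R^+_\fl\subset R^+_{\bar0}$ be the set of positive roots of $\fl$.

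Grade $C_-$ by giving $J^{(u)}$, $u\in\fg_j$, degree $j$, $\varphi^\alpha$ degree $-j_\alpha$, and $\Phi_\alpha$ degree $0$. This grading is non-positive. Its degree zero part $\cV$ is the tensor product of $F^{\rm ne}$ and the affine vertex algebra generated by the $J^{(u)}$, $u\in\fl$. The projection $\Psi:W^k\to\cV$ is the Miura homomorphism. We also write $\Psi$ for the projection $U(\fp)\to U(\fl)$.

\subsection{The Zhu map}
For homogeneous $a$ set
$$a\bullet b:=\operatorname{Res}_w K_a(w)Y(a,w)b,\qquad
K_a(w):=\begin{cases}\frac12\coth\frac w2,&\Delta_a\in\ZZ,\\[2pt] \bigl(2\sinh\frac w2\bigr)^{-1},&\Delta_a\notin\ZZ.\end{cases}$$
Put $\varsigma:=(-1)^{2\Delta_a}$. The standard Laurent expansions of these functions give
\begin{equation}\label{bullet}
a\bullet b=a_{(-1)}b-\sum_{j\text{ odd}}\frac{\gamma_j}{(2\pi\ii)^{j+1}}\,a_{(j)}b,\qquad\gamma_j:=\frac2{j!}\int_0^\infty\frac{s^j\,ds}{\varsigma e^s-1}.
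\end{equation}

Let $\ol C:=U(\gev)\otimes Cl(\fn\oplus\fn^*)$. We use the Zhu map $C\to\ol C$, $a\mapsto\ol a$, written in the coordinate $w=\log z$; see \cite{Zh}, \cite[Section 6]{Hu}, and \cite[Section 2]{DK} for superalgebras. That is, $\ol a$ is the action of the zero mode of $a$, in this coordinate, on the top component of a positive energy module. The map kills derivatives and elements of non-integer weight, and it sends the generators of integer weight to the corresponding generators of $\ol C$. The residue theorem on the cylinder gives
\begin{equation}\label{zhu}
\begin{array}{ll}
\ol{a_{(0)}b}=[\ol a,\ol b],\quad\ol{a\bullet b}=\ol a\,\ol b-\frac12[\ol a,\ol b]&\text{ if }\Delta_a,\Delta_b\in\ZZ,\\[3pt]
\ol{a\bullet b}=0&\text{ if }\Delta_a,\Delta_b\notin\ZZ.
\end{array}
\end{equation}

The factors in each monomial of $d$ supercommute. Hence $\ol d$ is the BRST element of the pair $(\gev,f)$. For $u\in\fp$ we have
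$$\ol{J^{(u)}}=u+\tfrac12\sum_{u_\alpha,u_\gamma\in\fn}c_{\alpha\gamma}(u)[\varphi_\alpha,\varphi^\gamma].$$
These elements generate a copy of $U(\fp)$. By~(\ref{zhu}) and induction on the weight, the Zhu map sends $C_-^0$ onto $U(\fp)$, sends $\cV$ onto $U(\fl)$, and commutes with $\Psi$.

By \cite[Section 4 and Appendix]{DK}, the cohomology of $\ad\ol d$ on $\ol C$ is the finite $W$-algebra $A$ of $(\gev,f)$. It coincides with the algebra of cocycles in $U(\fp)$, and it is generated by any cocycles whose Kazhdan symbols are, modulo products, a basis of $\gev^f$. The image of $W^k$ under the Zhu map is a subalgebra of cocycles, and it contains the $\ol{J^{\{u\}}}$. Hence {\em this image equals $A$}.

A central element $z$ of $U(\gev)$ gives a cocycle $z\otimes1$, hence a central element of $A$, again denoted by $z$. Let $P_z$ be its Harish-Chandra polynomial, normalized to be invariant under the linear action of the Weyl group of $\gev$. Set
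$$Z_0:=\{z\mid P_z(0)=0\}.$$
The following facts are standard.

\subsubsection{}
\begin{lem}{finite}
{\rm(i)} The element $\Psi(z)$ is central in $U(\fl)$, with Harish-Chandra polynomial $P_z$.

{\rm(ii)} If $A$ has a one-dimensional module annihilated by $Z_0$, then $\fs$ is principal.
\end{lem}
\begin{proof}
(i) Let $\rho_\fn$ be half the sum of the roots of $\fn$. Let $E$ be a finite-dimensional simple $\fl$-module with infinitesimal character $\mu+\rho_\fn$. Then $z$ acts on $M=U(\gev)\otimes_{U(\fp)}E$ by $P_z(\mu)$. Since $M$ is free over $U(\fn)$, the top cohomology of $\ol d$ on $M\otimes\Lambda\fn^*$ is represented by the lowest $x$-eigenspace $E\otimes\Lambda^{\rm top}\fn^*$. On this space our copy of $U(\fp)$ acts through $\Psi$, and the resulting $\fl$-module is $E\otimes\CC_{-\rho_\fn}$, with infinitesimal character $\mu$. So $\Psi(z)$ acts on it by $P_z(\mu)$. Such modules separate the elements of $U(\fl)$.

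(ii) By \cite[Theorem 3.1]{P}, a finite-dimensional simple $A$-module gives a primitive ideal of $U(\gev)$ with the same central character, whose associated variety is the closure of the orbit of $f$. By Duflo's theorem, the only primitive ideal containing $Z_0$ is the annihilator of the simple Verma module $M(-\rho)$ over $\gev$. Its associated variety is the whole nilpotent cone.
\end{proof}

\subsection{Traces on the complex}
For $\beta>0$, $y\in\fh$ and a product $X$ of modes of elements of $\cV$ which commutes with $L_0$, set
$$T(X;y):=\sum_i(-1)^i\tr_{C_-^i}\bigl(Xe^{\beta J^{(y)}_0-\beta L_0}\bigr),\qquad\langle X\rangle_y:=\frac{T(X;y)}{T(1;0)}.$$
These are ordinary traces, not supertraces. For now they are formal series in $e^{-\beta/2}$ whose coefficients are entire functions of $\beta y$.

Let $X$ be a product of modes of even elements of $W^k$. It commutes with $d_{(0)}$, and it differs from $\Psi(X)$ by operators of negative degree, which have trace zero. The Euler--Poincar\'e principle gives
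\begin{equation}\label{EP}
\langle X\rangle:=\frac{\tr_{W^k}(Xe^{-\beta L_0})}{\tr_{W^k}e^{-\beta L_0}}=\langle\Psi(X)\rangle_0 .
\end{equation}

Let $O\subset\fh$ be the set of $y$ with $|\alpha(y)|<\frac12$ for all roots $\alpha$ of $\fg$. Let $O'\subset O$ be the complement of the root hyperplanes of $\fl$.

In $T(1;y)$ the contribution of each generator $J^{(u)}$, $u\in\fg_{<0}$, cancels that of the corresponding $\varphi^\alpha$, except for the lowest mode of $\varphi^\alpha$. So, up to a factor independent of $y$, $T(1;y)$ equals
$$\prod_{\alpha\in\pm R^+_\fl}\prod_{n\geq1}\frac1{1-e^{-\beta(n+\alpha(y))}}\ \cdot\
\frac{\prod_{u_\alpha\text{ even}}(1-e^{-\beta\alpha(x+y)})}{\prod_{u_\alpha\text{ odd}}(1+e^{-\beta\alpha(x+y)})}.$$
After division by their values at $y=0$, the factors for $n$ and $\pm\alpha$ combine to $\bigl(1-\sinh^2\frac{\beta\alpha(y)}2/\sinh^2\frac{\beta n}2\bigr)^{-1}$. By dominated convergence and the product formula for the sine, as $\beta\to0$ the function $\langle1\rangle_y$ tends locally uniformly on $O$ to
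\begin{equation}\label{Theta}
\Theta(y)=\frac{\rm const}{D(y)}\prod_{\alpha\in R^+_{\bar0}}\alpha(x+y),\qquad D(y):=\prod_{\alpha\in R^+_\fl}\sin\pi\alpha(y),
\end{equation}
where $\Theta(0)=1$.

\subsection{The recursion}
Set $\varepsilon:=\beta/2\pi\ii$. For homogeneous even $a$ put
$$\hat a_n:=\varepsilon^{\Delta_a}a_n,\qquad S_\beta(a):=\langle\hat a_0\rangle_y,$$
and extend these definitions linearly. Below, the $\fh$-weights in $\cV$ refer to the operators $J_0^{(y)}$; in particular the $\Phi_\alpha$ have $\fh$-weight zero.

\subsubsection{}
\begin{lem}{rec}
Let $a,b\in\cV$ be homogeneous elements of the same parity, where $\Delta_a>0$ and $a$ has $\fh$-weight $\alpha\in\pm R^+_\fl\cup\{0\}$. Then
$$S_\beta(a\bullet b)=\sum_{j\geq0}o(1)\,S_\beta(a_{(j)}b)+
\begin{cases}
0,&a\text{ odd},\\
\frac1{2\ii}\cot\pi\alpha(y)\,S_\beta(a_{(0)}b),&a\text{ even},\ \alpha\neq0,\\
\langle\hat b_0\hat a_0\rangle_y,&a\text{ even},\ \alpha=0,
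\end{cases}$$
where each $o(1)$ is a holomorphic function of $y$ tending to zero locally uniformly on $O'$ as $\beta\to0$. At $y=0$ the third formula holds for every even $a$.
\end{lem}
\begin{proof}
Cyclicity of the trace gives $T(b_{-n}a_n;y)=e^{-\beta(n+\alpha(y))}T(a_nb_{-n};y)$. So both traces can be expressed through $T([a_n,b_{-n}];y)$, unless $n=0$ and $\alpha=0$. By~(\ref{nop}) and~(\ref{comm}),
$$T((a_{(-1)}b)_0;y)=\sum_{j\geq0}E_j\,T((a_{(j)}b)_0;y),$$
$$E_j:=\sum_{n>-\Delta_a}\frac{\binom{n+\Delta_a-1}j}{\varsigma e^{\beta(n+\alpha(y))}-1}-\sum_{n\leq-\Delta_a}\frac{\binom{n+\Delta_a-1}j}{\varsigma e^{-\beta(n+\alpha(y))}-1}.$$
If $a$ is even and $\alpha=0$, the term $n=0$ has to be omitted from $E_j$, and $T(b_0a_0;y)$ has to be added to the right-hand side of the first formula. At $y=0$ this version applies to all even $a$.

Suppose that $j\geq1$ or $\varsigma=-1$. The two sums in $\beta^{j+1}E_j$ are then asymptotic to Riemann sums of the bounded, exponentially decaying function $s^j/\bigl(j!(\varsigma e^s-1)\bigr)$, the second one with the factor $(-1)^j$. Hence $\beta^{j+1}E_j$ tends to $\gamma_j$ for odd $j$ and to $0$ for even $j$.

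Suppose that $j=0$ and $\varsigma=1$. The term of $\beta E_0$ with index $n$ tends to $(n+\alpha(y))^{-1}$. For large $n$ the sum of the terms with indices $\pm n$ is $O(n^{-2})$, uniformly in $\beta$. So $\beta E_0$ tends to $\pi\cot\pi\alpha(y)$ if $\alpha\neq0$, and to $0$ if $\alpha=0$.

It remains to multiply by $\varepsilon^{\Delta_a+\Delta_b}$ and to compare with~(\ref{bullet}).
\end{proof}

\subsubsection{}
\begin{prop}{tau}
There is a linear functional $\tau$ on $U(\fl)$ such that
$$\lim_{\beta\to0}\langle\hat v_0\rangle_0=\tau(\ol v)\quad\text{for all even }v\in\cV.$$
It satisfies $\tau(1)=1$ and $\tau\bigl(U(\fl)\Psi(Z_0)\bigr)=0$.
\end{prop}
\begin{proof}
The even part of $\cV$ has a basis consisting of $\vac$ and of elements $a_{(-1)}b$, where $a=\partial^r\Phi_\alpha$ or $a=\partial^rJ^{(u)}$, with $u$ a root vector of $\fl$ or an element of $\fh$. For $a=\partial^rJ^{(h)}$, $h\in\fh$, one has
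$$\langle\hat b_0\hat a_0\rangle_y=(-\varepsilon)^rr!\,(2\pi\ii)^{-1}\partial_hS_\beta(b),$$
where $\partial_h$ is the derivative with respect to $y$ in the direction $h$. Thus Lemma~\ref{rec} expresses $S_\beta(a_{(-1)}b)$ through the values of $S_\beta$ on elements of smaller weight.

By induction, the series $S_\beta(v)$ converge locally uniformly on $O'$, and
$$S_\beta(v)\to\cD_v\Theta\qquad(\beta\to0)$$
locally uniformly on $O'$. Here $\cD_v$ is the differential operator on $O'$, linear in $v$, which is defined on our basis by $\cD_{\vac}=1$ and by the recursion of Lemma~\ref{rec} without the terms tending to zero. By the maximum principle, holomorphic functions on $O$ which converge locally uniformly on $O'$ do so on $O$. Hence both convergence statements hold on $O$. In particular $\cD_v\Theta$ is holomorphic at $0$.

For a finite-dimensional simple $\fl$-module $E$ put
$$S_E(v):=\tr_E(\ol v\,e^{2\pi\ii y}),\qquad\chi_E(y):=\tr_Ee^{2\pi\ii y}.$$
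If $a$ has $\fh$-weight $\alpha$, then $\tr_E(\ol b\,\ol a\,e^{2\pi\ii y})=e^{-2\pi\ii\alpha(y)}\tr_E(\ol a\,\ol b\,e^{2\pi\ii y})$. So~(\ref{zhu}) shows that $S_E(a\bullet b)$ equals
$$0,\qquad\tfrac1{2\ii}\cot\pi\alpha(y)\,S_E(a_{(0)}b),\qquad\delta_{r,0}(2\pi\ii)^{-1}\partial_hS_E(b)$$
in the three cases above. This is the recursion which defines $\cD_v$. Therefore
\begin{equation}\label{radial}
\cD_v\chi_E=\tr_E(\ol v\,e^{2\pi\ii y})\quad\text{for all }E.
\end{equation}
The span of the $\chi_E$ is an algebra which contains local coordinates at each point of $O'$. So a differential operator on $O'$ is determined by its values on the $\chi_E$. Consequently $\cD_v$ depends only on $\ol v$, and we may set $\tau(\ol v):=(\cD_v\Theta)(0)$.

Let $z\in Z_0$ and $\ol{v'}=\ol v\,\Psi(z)$. By~(\ref{radial}), Lemma~\ref{finite} (i) and the Weyl character formula,
$$\cD_{v'}=\cD_v\circ D^{-1}\circ P_z(\partial/2\pi\ii)\circ D.$$
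The polynomial $\prod_{\alpha\in R^+_{\bar0}}\alpha$ is killed by $P_z(\partial/2\pi\ii)$, since the result is an anti-invariant polynomial of smaller degree. By~(\ref{Theta}), $D\Theta$ is proportional to a translate of this polynomial. Hence $\cD_{v'}\Theta=0$.
\end{proof}

\subsection{Estimates}
We now return to $W^k$, use the notation~(\ref{EP}), and write $\tau$ for the functional $\tau\circ\Psi$ on $A$. Formula~(\ref{comm}) and the cyclicity of the trace give, for even $a,b$,
\begin{gather}
[\hat a_n,\hat b_m]=\sum_{j\geq0}\varepsilon^{j+1}\binom{n+\Delta_a-1}j\widehat{(a_{(j)}b)}_{n+m},\label{hcomm}\\
\langle\hat a_nX\rangle=\frac{\langle[\hat a_n,X]\rangle}{1-e^{-\beta n}}\qquad(n\neq0).\label{KMS}
\end{gather}
The reductions in the next proof also show that all the series involved converge for $\beta>0$.

\subsubsection{}
\begin{lem}{est}
The functional $\tau$ is a trace on $A$. For homogeneous even $a,b,c,c'\in W^k$ one has, as $\beta\to0$,
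\begin{enumerate}
\item[(i)] $\langle\hat a_0\hat b_0\rangle\to\tau(\ol a\,\ol b)$;
\item[(ii)] $\langle\hat a_{\pm1}\hat b_{\mp1}\rangle=O(\beta)$;
\item[(iii)] $\langle\hat a_1\hat b_{-1}\hat c_0\rangle\to(2\pi\ii)^{-1}\tau([\ol a,\ol b]\,\ol c)$;
\item[(iv)] $\langle\hat c'_0\hat a_1\hat b_{-1}\hat c_0\rangle=O(|\log\beta|)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition~\ref{tau}, each $\langle\hat v_0\rangle$ is bounded. Since $\langle[\hat a_0,\hat b_0]\rangle=0$, formula~(\ref{hcomm}) gives
$$\bigl\langle\widehat{(a_{(0)}b)}_0\bigr\rangle=O(\beta).$$
Thus $\tau([\ol a,\ol b])=0$. Moreover $\langle[\hat a_{\pm1},\hat b_{\mp1}]\rangle=O(\beta^2)$, so~(\ref{KMS}) gives (ii). Assertion (i) follows from Lemma~\ref{rec} at $y=0$ and from~(\ref{zhu}).

By~(\ref{KMS}),
$$\langle\hat a_1\hat b_{-1}\hat c_0\rangle=\frac{\langle[\hat a_1,\hat b_{-1}]\hat c_0\rangle+\langle\hat b_{-1}[\hat a_1,\hat c_0]\rangle}{1-e^{-\beta}}.$$
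By~(\ref{hcomm}), (i) and (ii), the numerator is $\varepsilon\langle\widehat{(a_{(0)}b)}_0\hat c_0\rangle+O(\beta^2)$. This proves (iii). The same computation shows that $\langle X\rangle$ is bounded if $X$ is a product of three rescaled modes with indices $1,-1,0$ in any order.

The left-hand side of (iv) equals $\langle\hat a_1\hat b_{-1}\hat c_0\hat c'_0\rangle$. By~(\ref{KMS}) and~(\ref{hcomm}), it is a combination with bounded coefficients of the expressions just mentioned and of expressions with three zero modes. So it suffices to show that $\langle\hat a_0\hat b_0\hat c_0\rangle=O(|\log\beta|)$. By~(\ref{nop}),
$$\hat a_0\hat b_0=\widehat{(a_{(-1)}b)}_0+\sum_{0\leq n<\Delta_a}[\hat a_{-n},\hat b_n]-\sum_{n\geq1}\bigl(\hat a_{-n}\hat b_n+\hat b_{-n}\hat a_n\bigr).$$
The first two terms give bounded contributions by (i). For $n\geq1$,
$$\langle\hat a_{-n}\hat b_n\hat c_0\rangle=-\frac{\langle[\hat a_{-n},\hat b_n]\hat c_0\rangle+\langle\hat b_n[\hat a_{-n},\hat c_0]\rangle}{e^{\beta n}-1}.$$
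Let $M$ denote constants independent of $n$ and of $\beta\leq\frac12$. The coefficients in~(\ref{hcomm}) are bounded by $M\beta(1+\beta|n|)^M$. By~(\ref{KMS}) this gives $|\langle\hat b_n\hat v_{-n}\rangle|\leq M(1+\beta n)^M$ for fixed $v$. Together with (i) we obtain
$$\sum_{n\geq1}|\langle\hat a_{-n}\hat b_n\hat c_0\rangle|\leq M\sum_{n\geq1}\frac{\beta(1+\beta n)^M}{e^{\beta n}-1}=O(|\log\beta|).$$
The same holds with $a$ and $b$ interchanged. This proves (iv).
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
Let $W^k$ be trace positive, and let $a,b,c$ be homogeneous and even. Take square roots in~(\ref{CS}), sum over $N$ with the weights $e^{-\beta N}$, and apply the Cauchy--Schwarz inequality to the sum. We get
$$|\langle a_1b_{-1}c_0\rangle|^2\leq\langle a_1a^\dagger_{-1}\rangle\,\langle c^\dagger_0b^\dagger_1b_{-1}c_0\rangle.$$
Multiply by $|\varepsilon|^{2(\Delta_a+\Delta_b+\Delta_c)}$. Since $\dagger$ does not increase the weight, Lemma~\ref{est} (ii), (iv) gives
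$$|\langle\hat a_1\hat b_{-1}\hat c_0\rangle|^2=O(\beta|\log\beta|).$$
By Lemma~\ref{est} (iii), $\tau([\ol a,\ol b]\,\ol c)=0$.

The Zhu map sends $W^k$ onto $A$, and $\tau$ is a trace. So $\tau$ vanishes on the two-sided ideal generated by $[A,A]$. By Proposition~\ref{tau} it also vanishes on $AZ_0$, while $\tau(1)=1$. The quotient of $A$ by the sum of these two ideals is therefore a non-zero, finitely generated commutative algebra. It has a one-dimensional module, so $\fs$ is principal by Lemma~\ref{finite} (ii).\qed

\section{Appendix: non-real levels}
Here we complete the proof of Corollary~\ref{conj}. The ``if'' part is \cite[Theorem 1.2]{KMP2}. Let $\fg$ be a simple Lie algebra and let $\fs$ be non-principal. By Theorem~\ref{main} it remains to show that there are only finitely many non-real unitary levels. By~(\ref{generic}) and (U1) we may assume that~(\ref{parity}) holds. Then $\dim\fg^f=\dim\fl$, so $\fl':=[\fl,\fl]\neq0$.

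Identify $\fg$ with $\fg^*$ and let $S=f+\fg^e$ be the Slodowy slice. The Poisson center of $\CC[S]$ is $\CC[\fg]^\fg=\CC[\fh]^W$, where $W$ is the Weyl group (see \cite{P}). Let $\Omega$ be the quadratic Casimir function. The Poisson algebra $W^k/C_2(W^k)$ is $\CC[S]$ with the Kazhdan grading \cite{DK}, and the class of $L$ is $\Omega/2t$.

\subsection{}
\begin{lem}{poisson}
Every Poisson derivation $\xi$ of $\CC[S]$ satisfies $\xi\Omega=0$.
\end{lem}
\begin{proof}
The derivation $\xi$ preserves the center $\CC[\fh]^W$. Its restriction to the center extends uniquely to a derivation $\tilde\xi$ of the field $\CC(\fh)$, and $\tilde\xi$ commutes with $W$.

The element $f+x$ is conjugate to $x$, and also to a point $s\in S$. The slice $S$ is transversal to the orbit of $s$ and has complementary dimension. By the uniqueness of transverse Poisson structures \cite{We}, the germ of $S$ at $s$ is isomorphic to the germ of the Poisson manifold $\fl^*$ at $x$. The isomorphism moves points within their orbits, so it preserves the restrictions of the invariant polynomials.

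The restriction of $\xi$ to $\fl'$ is a $1$-cocycle with values in the completed local ring at $x$. This ring is a product of finite-dimensional $\fl'$-modules. By Whitehead's lemma, $\xi$ agrees on $\CC[\fl'^*]$ with a Hamiltonian derivation. Hence it kills $\CC[\fl'^*]^{\fl'}$.

The algebra $\CC[\fl^*]^\fl\subset\CC[\fh]$ is algebraic over $\CC[\fh]^W$, so $\xi$ and $\tilde\xi$ agree on it. The roots of $\fl$ are algebraic over $\CC[\fl'^*]^{\fl'}$, so $\tilde\xi$ kills them. Their $W$-translates span $\fh^*$. Hence $\tilde\xi=0$.
\end{proof}

\subsection{}
The graded Poisson automorphisms of $\CC[S]$ which preserve the line $\CC\Omega$ form an algebraic group. By Lemma~\ref{poisson}, it acts on this line through a finite subgroup $F\subset\CC^*$.

By~(\ref{generic}), for all but finitely many $k$ the algebras $W^k$ and $W_k$ coincide up to twice the largest weight of a generator. Let such a $k$ be a non-real unitary level. The involution of $W_k$ induces a conjugate linear graded Poisson automorphism of $\CC[S]$ which fixes $\Omega/2t$. Composing it with $\phi_0$, we see that $|t|^2/t^2\in F$. So the argument of $t$ takes finitely many values.

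On the other hand, the central charge \cite{KRW}
$$c=\dim\fl+24(\rho|x)-12\,t\,(x|x)-12\,t^{-1}(\rho|\rho)$$
is real. Since $t\notin\RR$, this forces $|t|^2=(\rho|\rho)/(x|x)$. Hence there are finitely many non-real unitary levels, and Corollary~\ref{conj} is proved.\qed

\end{document}
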